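\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Uv}{\mathcal{U}_{\mathrm v}}
\newcommand{\Uh}{\mathcal{U}_{\mathrm h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
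\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Add}{\mathsf{A}}
\newcommand{\Rem}{\mathsf{R}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Five-Dimensional AGT Correspondence on $\CC^2/\ZZ_n$\\
from the Quantum Toroidal $\fgl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The five-dimensional AGT correspondence on $\CC^2$ is governed by the level $N$
free field representation of the quantum toroidal $\fgl_1$ algebra.
We prove the correspondence on the orbifold $\CC^2/\ZZ_n$ for every $n\geq 2$,
every rank $N$ and every holonomy at infinity, with generic parameters.
We define a primary field on the level $N$ representation of the quantum toroidal
$\fgl_n$ algebra by exchange relations with the currents, and show that it exists and is unique.
The representation has an eigenbasis labeled by $N$-tuples of colored partitions,
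in which the matrix elements of this field are the K-theoretic Nekrasov factors of the orbifold.
Hence the conformal blocks on the sphere and on the torus are the instanton partition functions
of linear and circular $U(N)$ quiver gauge theories.
The case $n=N=2$ concerns the $q$-deformed super Virasoro algebra with a free fermion
introduced by Ohkubo, in both the Neveu--Schwarz and the Ramond sector.
\end{abstract}

\section{Introduction}

The AGT correspondence \cite{AGT} identifies conformal blocks with instanton partition functions.
In the strong form due to Alba, Fateev, Litvinov and Tarnopolsky \cite{AFLT},
it provides a basis in which every matrix element of a primary field is a Nekrasov factor.
The five-dimensional correspondence was proposed in \cite{AY},
and its strong form was conjectured in \cite{AFHKSY} for the $N$-fold tensor product of
Fock representations of the quantum toroidal $\fgl_1$ algebra.
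Proofs were given by Negu\c{t} \cite{Negut} and by Fukuda, Ohkubo and Shiraishi \cite{FOS}.

When $\CC^2$ is replaced by $\CC^2/\ZZ_n$, the four-dimensional theory is related to
a level $N$ affine algebra together with a coset algebra \cite{BF,NT}.
For $n=N=2$ the coset is the $N=1$ super Virasoro algebra,
and special bases for it were studied in \cite{BBFLT,BBT}.
Ohkubo \cite{Ohkubo} showed that the level two representation of the quantum toroidal
$\fgl_2$ algebra carries a $q$-deformation of the super Virasoro algebra with a free fermion.
A stated motivation of that work is to $q$-deform the special basis of \cite{BBFLT},
that is, to obtain a five-dimensional AGT correspondence on ALE spaces.

In this paper we establish such a correspondence for the orbifold $\CC^2/\ZZ_n$, for all $n\ge2$ and all $N$.
Let $\cE_n$ be the quantum toroidal $\fgl_n$ algebra, with currents
$E_i(z),F_i(z),K^\pm_i(z)$ $(i\in\ZZ/n\ZZ)$ and parameters $q_1q_2q_3=1$, $q_2=q^2$.
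Let $\cF_\bu$ be the tensor product of $N$ vertex representations with spectral parameters
$\bu=(u_1,\dots,u_N)$ and fixed colors $c_1,\dots,c_N$.
On this space each $E_i(z)$ is a sum of $N$ vertex operators.
The colors play the role of the holonomy at infinity.
Our main object is the following operator.

\begin{definition*}
Let $\cV(x)=\sum_{m\in\ZZ}\cV_m x^m$, where $\cV_m:\cF_\bv\to\cF_\bu$ raises the degree by $m$
and $\cV_0\ket0=\ket0$. We call $\cV(x)$ a primary field if
\begin{gather}
[E_i(z),\cV(x)]=[F_i(z),\cV(x)]=[K^\pm_i(z),\cV(x)]=0\qquad(i\neq0),\label{V1}\\
\Big(1-\frac zx\Big)E_0(z)\,\cV(x)=\Big(1-\frac z{q_2x}\Big)\cV(x)\,E_0(z),\label{V2}\\
E_{0,k}^2\,\cV(x)-(1+q_2^{-1})\,E_{0,k}\,\cV(x)\,E_{0,k}+q_2^{-1}\,\cV(x)\,E_{0,k}^2=0
\qquad(k=0,1).\label{V3}
\end{gather}
\end{definition*}

The relation \eqref{V2} is modeled on the exchange relations of \cite{FOS}.
After the rescaling $\bv\to q^{-1}\bv$ and a shift of $x$, the relations \eqref{V2} and \eqref{V3}
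become the quadratic relation and Serre relations for a Drinfeld current attached to
an extra Dynkin vertex joined to the vertex $0$.

For $N$-tuples of colored partitions $\lambda,\mu$, let $|\lambda|_i$ be the number of boxes of color $i$,
and let $\sZ_{\lambda\mu}(\bu,\bv)$ be the orbifold Nekrasov factor (Definition \ref{def: Nek}).
We call the pair $(\lambda,\mu)$ \emph{balanced} if $|\lambda|_i-|\mu|_i$ does not depend on $i$.

\begin{theorem*}
Let $n\geq2$, $N\geq1$, and let the parameters be generic.
Then $\cF_\bu$ has a basis $\ket{P_\lambda}$ of joint eigenvectors of the horizontal Heisenberg algebra,
with dual basis $\bra{P_\lambda}$.
There is exactly one primary field, and
\begin{equation}\label{eq: main}
\bra{P_\lambda}\cV(x)\ket{P_\mu}=
\begin{cases}
(\gamma x)^{|\lambda|_0-|\mu|_0}\,\dfrac{\sZ_{\lambda\mu}(\bu,\bv)}{\sZ_{\lambda\lambda}(\bu,\bu)}
&\text{if $(\lambda,\mu)$ is balanced},\\[2mm]
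0&\text{otherwise}.
\end{cases}
\end{equation}
Here $\gamma=\gamma_0\prod_j(v_j/u_j)^{1/2}$, and $\gamma_0\neq0$ does not depend on $\bu,\bv$.
\end{theorem*}

The equality of conformal blocks and instanton partition functions follows at once
(Corollaries \ref{cor: linear} and \ref{cor: circular}).
The constant $\gamma_0$ cancels in it.

The closest earlier results are the following.
The works \cite{Negut,FOS} treat $n=1$.
For $N=1$, the operator with matrix elements given by Nekrasov factors was identified with a vertex operator
in \cite{CNO} when $n=1$; for its wreath analogue see \cite{AW}.
For $N=1$ and $n\geq3$, the identification of representations in Theorem \ref{thm: basis} is due to
\cite{STU,Tsymbaliuk}, and the eigenvectors are the wreath Macdonald polynomials \cite{Wen}.
In \cite{AKMMSZ}, orbifold partition functions were obtained for $n\geq3$ by composing trivalent
intertwiners of $\cE_n$. That computation is in the other channel: the partitions label the
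vertical lines of the network, and the Nekrasov factors come from Wick's theorem.
In \eqref{eq: main} the partitions label states of the free field module itself,
and the rank of the gauge group is the level.
We know of no earlier proof of \eqref{eq: main} with $n,N\geq2$.

To prove existence we commute the matrix of Nekrasov factors with the algebra,
an idea which goes back to \cite{CO,Negut}.
Here the whole computation reduces to one residue identity in a single variable.
To prove uniqueness we show that \eqref{V3} is locally a level one fusion rule,
as in the description of $q$-vertex operators in \cite{DJO},
and we connect the local statements by a combinatorial argument.
The main results taken from the literature are stated as Facts.
Our basis is the one attached to the orbifold, as in \cite{BBT}.
We do not treat the second basis of \cite{BBFLT}, which is attached to the resolution,
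nor the limit $q_i\to1$.

In Section \ref{sec: rep} we recall the level $N$ representation and Miki's automorphism.
In Section \ref{sec: basis} we construct the basis.
The primary field is constructed in Section \ref{sec: exist}
and shown to be unique in Section \ref{sec: unique}.
Section \ref{sec: block} deals with conformal blocks.
The combinatorial lemma is proved in Appendix \ref{sec: connect}.

\section{The level $N$ representation}\label{sec: rep}

\subsection{Definition of the quantum toroidal $\fgl_n$ algebra}

Fix $n\geq2$ and set
\begin{equation}
q_1=q^{-1}d,\qquad q_2=q^2,\qquad q_3=q^{-1}d^{-1},\qquad \kappa=q_1q_3=q_2^{-1}.
\end{equation}
By \emph{generic} we mean that $q$, $d$ and the spectral parameters are algebraically independent.
We fix square roots of these numbers and extend them multiplicatively, so that $\kappa^{1/2}=q^{-1}$.
We write $[A,B]_p=AB-pBA$.

We use the conventions of \cite{FJMM16}. For $n=2$ they agree with \cite{Ohkubo},
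where the index $0$ is called $2$.
The algebra $\cE_n$ is generated by an invertible central element $C$ and the modes of
\[
E_i(z)=\sum_kE_{i,k}z^{-k},\quad F_i(z)=\sum_kF_{i,k}z^{-k},\quad
K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Big).
\]
The relations are
\begin{gather}
d_{ij}g_{ij}(z,w)E_i(z)E_j(w)+g_{ji}(w,z)E_j(w)E_i(z)=0,\\
d_{ji}g_{ji}(w,z)F_i(z)F_j(w)+g_{ij}(z,w)F_j(w)F_i(z)=0,\label{eq: FF}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}
\Big(\delta\big(Cw/z\big)K_i^+(z)-\delta\big(Cz/w\big)K_i^-(w)\Big),\label{eq: EF}
\end{gather}
together with the exchange relations for $K^\pm_i(z)$ and the Serre relations listed in \cite{FJMM16}.
Here $g_{ii}=z-q_2w$ and $d_{ii}=1$. For $n\geq3$ one has
$g_{i,i+1}=z-q_1w$, $g_{i,i-1}=z-q_3w$, $d_{i,i\pm1}=d^{\mp1}$,
and $g_{ij}=z-w$, $d_{ij}=1$ in the remaining cases.
For $n=2$ one has $g_{i,i+1}=(z-q_1w)(z-q_3w)$ and $d_{i,i+1}=-1$.
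With $C_1=C\otimes1$ and $C_2=1\otimes C$, the coproduct is determined by $\Delta C=C\otimes C$ and
\begin{equation}\label{eq: coproduct}
\Delta E_i(z)=E_i(z)\otimes1+K_i^-(C_1z)\otimes E_i(C_1z),\quad
\Delta F_i(z)=F_i(C_2z)\otimes K_i^+(C_2z)+1\otimes F_i(z).
\end{equation}

There are two subalgebras of type $U_q(\widehat{\fsl}_n)$.
The vertical one, $\Uv$, is generated by $C^{\pm1}$ and the currents with $i\neq0$.
The horizontal one, $\Uh$, is generated by $E_{i,0},F_{i,0},K_i^{\pm1}$ for all $i$.
The elements $E_{i,0},F_{i,0},K^{\pm1}_i$ with $i\neq0$ generate a common subalgebra $U_q(\fsl_n)$.
Let $\rho_\xi$ be the automorphism which multiplies $E_0(z)$ by $\xi$ and $F_0(z)$ by $\xi^{-1}$
and fixes the other generators.

We denote by $\hat\alpha_i$ and $\Lambda_i$ the simple roots and fundamental weights of $\widehat{\fsl}_n$.
Let $\alpha_i$ be the image of $\hat\alpha_i$ in the root lattice $Q$ of $\fsl_n$.
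Thus $\alpha_0=-\theta$, where $\theta=\alpha_1+\dots+\alpha_{n-1}$.

\subsection{Free field realization}

We need only the following properties of the vertex representations.

\begin{fact}[\cite{Saito}; \cite{Ohkubo} for $n=2$]
For each $c\in\{0,\dots,n-1\}$ there is a representation $\cF^{(c)}$ of $\cE_n$
on the Fock space of $n$ bosons tensored with the twisted group algebra of a coset of $Q$,
in which $E_i(z)$ and $F_i(z)$ are normal ordered exponentials.
It has $C=q$ and $K_0\cdots K_{n-1}=1$.
It is graded, and $E_{i,k},F_{i,k},H_{i,k}$ lower the degree by $k$.
As a graded $\Uv$-module, it is the level one module $L(\Lambda_c)$
tensored with the Fock space of one boson.
\end{fact}

Let $\cF^{(c)}_u$ be the twist of $\cF^{(c)}$ by $\rho_{u/a_c}$.
The constant $a_c\neq0$ is a normalization, which we fix in the proof of Theorem \ref{thm: basis}.

\begin{definition}
Fix colors $c_1,\dots,c_N$. The level $N$ representation is
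$\cF_\bu=\cF^{(c_1)}_{u_1}\otimes\dots\otimes\cF^{(c_N)}_{u_N}$,
with the action given by \eqref{eq: coproduct}.
Let $\ket0$ be the tensor product of the highest weight vectors, and give it degree zero.
Put $\Lambda=\sum_j\Lambda_{c_j}$ and $N_i=\#\{j\mid c_j=i\}$.
\end{definition}

As a $\Uv$-module, $\cF_\bu$ is integrable.
Its weights have the form $\Lambda-\sum_i m_i\hat\alpha_i$ with $m_i\geq0$, and $m_0$ is the degree.

\subsection{Miki's automorphism}

We write $A\doteq B$ if $A$ and $B$ agree up to a non-zero scalar and a monomial in
$C$ and $K_0\cdots K_{n-1}$.
These central elements act by the same scalars on all the modules $\cF_\bu$ of level $N$.

\begin{fact}[\cite{Miki99,Miki01}; see \cite{FJMM16,Tsymbaliuk}]\label{fact: Miki}
There is an automorphism $A\mapsto A^\perp$ of $\cE_n$ with the following properties.
\begin{enumerate}
\item[(i)] $C^\perp$ is $K_0\cdots K_{n-1}$ or its inverse.
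The elements $E^\perp_{i,0},F^\perp_{i,0},K_i^\perp$ $(i\in\ZZ/n\ZZ)$ are Chevalley generators of $\Uv$.
For $i\neq0$ they equal $E_{i,0},F_{i,0},K_i$.
\item[(ii)] The elements $E^\perp_{i,r}$, $F^\perp_{i,r}$, $H^\perp_{i,r}$ have $\Uv$-weights
$\hat\alpha_i$, $-\hat\alpha_i$, $0$, and $\rho_\xi$ multiplies each of them by $\xi^{-r}$.
\item[(iii)] The currents $E_i^\perp(z),F_i^\perp(z),K_i^{\pm\perp}(z)$ with $i\neq0$
are Drinfeld currents of $\Uh$.
\item[(iv)] One has $E_{0,1}\doteq E^\perp_{0,-1}$ and
\begin{equation}\label{eq: E00}
E_{0,0}\doteq\big[F_{n-1,0},\cdots[F_{3,0},[F_{2,0},F^\perp_{1,-1}]_q]_q\cdots\big]_q\,K_1\cdots K_{n-1}.
\end{equation}
For $n=2$ this reads $E_{0,0}\doteq F^\perp_{1,-1}K_1$.
\end{enumerate}
\end{fact}

The elements $H^\perp_{i,r}$ generate the horizontal Heisenberg algebra.
They commute on $\cF_\bu$, since $C^\perp$ acts there by $1$.
For $i\neq0$ we put
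\begin{equation}
G_i=F^\perp_{i,-1}K_i .
\end{equation}
Since $K_{k-1}F_{k,0}=qF_{k,0}K_{k-1}$, we can rewrite \eqref{eq: E00} as
\begin{equation}\label{eq: E00 rec}
E_{0,0}\doteq G^{(n-1)},\qquad G^{(1)}=G_1,\qquad G^{(k)}=[F_{k,0},G^{(k-1)}]\,K_k .
\end{equation}

\begin{lemma}\label{lem: braid}
Let $\cV:\cF_\bv\to\cF_\bu$ commute with $U_q(\fsl_n)$, and let $i\neq0$.
Then the relation
\begin{equation}\label{eq: Serre}
G^2\cV-(1+\kappa)\,G\,\cV\,G+\kappa\,\cV\,G^2=0
\end{equation}
holds for $G=E_{0,0}$ if and only if it holds for $G=G_i$.
\end{lemma}

\begin{proof}
The map $\cV$ commutes with Lusztig's braid operators for $U_q(\fsl_n)$.
So it is enough to show that a product of these conjugates $G_i$ into a multiple of $E_{0,0}$.
Suppose that an operator $X$ satisfies the relations of a Chevalley generator adjacent to the vertex $k$:
\[
[E_{k,0},X]=0,\qquad K_kX=qXK_k,\qquad [F_{k,0},[F_{k,0},X]_q]_{q^{-1}}=0 .
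\]
One of the braid operators of the vertex $k$, say $\sigma_k$, conjugates every such $X$ into
a fixed multiple of $[F_{k,0},X]_q$ \cite[\S37.2]{Lusztig}.
It also conjugates $K_{k\pm1}$ into $K_{k\pm1}K_k$.
By \eqref{eq: E00}, $\sigma_{n-1}\cdots\sigma_2$ therefore takes $G_1$ to a multiple of $E_{0,0}$.
For $1\leq i\leq n-2$, the relation \eqref{eq: FF} for the currents $F^\perp$ gives
$[F_{i+1,0},F^\perp_{i,-1}]_q=-d^{-1}[F_{i,0},F^\perp_{i+1,-1}]_q$.
Hence $\sigma_{i+1}(G_i)\doteq\sigma_i(G_{i+1})$.
\end{proof}

\section{The eigenbasis}\label{sec: basis}

\subsection{Colored partitions}

Let $\lambda=(\lambda^{(1)},\dots,\lambda^{(N)})$ be a tuple of partitions.
We identify the box in row $k$ and column $l$ of $\lambda^{(j)}$ with the monomial $u_jq_1^{l-1}q_3^{k-1}$.
We give $u_j$ and $v_j$ the color $c_j$, and $q_1,q_3$ the colors $1,-1$.
Colors add modulo $n$ under multiplication.
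For a character $X$, that is, an integer combination of monomials,
$X^{[i]}$ is its part of color $i$, and $X^*$ is obtained by inverting all monomials.
We set
\[
\br{y}=y^{1/2}-y^{-1/2},\qquad \br{\textstyle\sum_y m_y\,y}=\prod_y\br{y}^{m_y}.
\]

Let $W=\sum_ju_j$, let $V_\lambda$ be the sum of the boxes of $\lambda$, and put $M=(1-q_1)(1-q_3)$.
Denote by $\Add_i(\lambda)$ and $\Rem_i(\lambda)$ the sets of addable and removable boxes of color $i$.
The character $\sE_\lambda=W-MV_\lambda$ satisfies
\begin{equation}
\sE_\lambda^{[i]}=\sum_{a\in\Add_i(\lambda)}a-\sum_{b\in\Rem_i(\lambda)}\kappa b .
\end{equation}
We shall use the following notation:
\begin{gather}
\beta_\lambda=\sum_i|\lambda|_i\,\alpha_i\in Q,\qquad
h_i(\lambda)=|\Add_i(\lambda)|-|\Rem_i(\lambda)|=N_i-(\alpha_i,\beta_\lambda),\\
Y_{i,\lambda}(w)=\br{\sE^{[i]}_\lambda/w},\qquad
\chi_i(\lambda)=\Big(\prod_{a\in\Add_i(\lambda)}a\Big/\prod_{b\in\Rem_i(\lambda)}\kappa b\Big)^{1/2}.
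\end{gather}
A pair $(\lambda,\mu)$ is balanced exactly when $\beta_\lambda=\beta_\mu$.
Adding a box $s$ changes $\sE_\lambda$ by $-s-\kappa s+q_1s+q_3s$. Hence
\begin{equation}\label{eq: chi}
\chi_i(\lambda+s)=q\,s^{-1}\chi_i(\lambda)\quad\text{if $s$ has color $i$},\qquad
\prod_{i}\chi_i(\lambda)=\prod_ju_j^{1/2}.
\end{equation}
For $s\in\Add_i(\lambda)$ and $s\in\Rem_i(\lambda)$, respectively, define
\begin{equation}
f(\lambda,s)=\frac{\prod_{b\in\Rem_i(\lambda)}\br{\kappa b/s}}{\prod_{a\in\Add_i(\lambda)\setminus s}\br{a/s}},\qquad
e(\lambda,s)=\frac{\prod_{a\in\Add_i(\lambda)}\br{a/\kappa s}}{\prod_{b\in\Rem_i(\lambda)\setminus s}\br{b/s}}.
\end{equation}
These are $Y_{i,\lambda}(w)^{-1}$ and $Y_{i,\lambda}(\kappa w)$ at $w=s$,
with the singular factor $\br{s/w}^{-1}$ removed.
Finally, fix a bimultiplicative map $\varepsilon:Q\times Q\to\{\pm1\}$ such that
$\varepsilon(\alpha,\beta)\varepsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}$.
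For a finite multiset $A\subset\CC^\times$ put
\[
\Psi_A(z)=\prod_{a\in A}\frac{qaz-q^{-1}}{az-1}.
\]

\begin{fact}[\cite{VV,FJMM13,FJMM16}]\label{fact: Fock}
Let $\bu$ be generic. Consider the irreducible $\cE_n$-module with $C=1$ generated by a vector
which is killed by all $E_i(z)$ and on which $K_i^\pm(z)$ acts by $\Psi_{\{u_j\mid c_j=i\}}(z)$.
It has a basis $\ket\lambda$ in which
\begin{equation}\label{eq: Fock}
\begin{aligned}
K_i^\pm(z)\ket\lambda&=\frac{Y_{i,\lambda}(\kappa/z)}{Y_{i,\lambda}(1/z)}\ket\lambda,\\
F_{i,r}\ket\lambda&=\sum_{s\in\Add_i(\lambda)}\varepsilon(\alpha_i,\beta_\lambda)\,s^{-r}f(\lambda,s)\ket{\lambda+s},\\
E_{i,r}\ket\lambda&=\sum_{s\in\Rem_i(\lambda)}\varepsilon(\alpha_i,\beta_{\lambda-s})\,s^{-r}e(\lambda,s)\ket{\lambda-s}.
\end{aligned}
\end{equation}
The joint spectrum of the $K^\pm_i(z)$ is simple.
\end{fact}

The references use other normalizations of the basis.
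The relation \eqref{eq: FF} determines the coefficients of $F_i(z)$ up to rescaling the basis,
and \eqref{eq: EF} then determines those of $E_i(z)$.
The formulas \eqref{eq: Fock} solve these relations.

\subsection{Diagonalization on the free field module}

\begin{theorem}\label{thm: basis}
For generic $\bu$, the space $\cF_\bu$ has a unique basis $\ket{P_\lambda}$ with $\ket{P_\emptyset}=\ket0$
in which $K_i^{\pm\perp}(z)$, $F^\perp_{i,r}$ and $E^\perp_{i,r}$ act by the formulas \eqref{eq: Fock}.
The vector $\ket{P_\lambda}$ has degree $|\lambda|_0$.
\end{theorem}

\begin{proof}
The weight space of $\Lambda$ is spanned by $\ket0$, so all $E_i^\perp(z)$ kill $\ket0$.
Under the currents $E_i^\perp(z)$, $F_i^\perp(z)$, $K_i^{\pm\perp}(z)$ of one color $i$,
the vector $\ket0$ generates a finite-dimensional module of the quantum loop algebra of $\fsl_2$.
By \cite{CP}, $K_i^{\pm\perp}(z)$ acts on $\ket0$ by $\Psi_{A_i}(z)$ for a multiset $A_i$ of size $N_i$.
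Note that $\Psi_A$ determines $A$.
For $N=1$, Fact \ref{fact: Miki} (ii) allows us to choose $a_c$ so that $A_c=\{u\}$.

We claim that the multisets $A_i$ are additive under tensor products.
By \eqref{eq: coproduct}, the restriction of $\Delta$ to $\Uh$ is the Drinfeld--Jimbo coproduct $\Delta_0$,
\[
\Delta_0E_{i,0}=E_{i,0}\otimes1+K_i^{-1}\otimes E_{i,0},\qquad
\Delta_0F_{i,0}=F_{i,0}\otimes K_i+1\otimes F_{i,0},
\]
plus terms which strictly raise the degree of the first tensor factor.
Let $i\neq0$. By Fact \ref{fact: Miki} (iii) and the coproduct formula for Drinfeld currents \cite{Damiani},
$\Delta_0K_i^{\pm\perp}(z)$ is $K_i^{\pm\perp}(z)\otimes K_i^{\pm\perp}(z)$
plus terms whose first factor has non-zero $\fsl_n$-weight.
Consequently, if a weight space of a tensor product is spanned by a single product of weight vectors,
then the eigenvalue of $K_i^{\pm\perp}(z)$ on it is the product of the eigenvalues on the factors.

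Applied to $\ket0$, this proves the claim for $i\neq0$.
For $i=0$ we apply it to the weight $\Lambda-N_0\hat\alpha_0$, which also has multiplicity one.
Its weight vector is the lowest vector of the loop module of color $0$ generated by $\ket0$.
By \cite{CP}, its $K_0^{\pm\perp}(z)$-eigenvalue is the vacuum eigenvalue multiplied by
one factor of an added box for each $a\in A_0$.
For every $r$, a combination $H^\perp_{1,r}-b_rH^\perp_{0,r}$ commutes with the currents of color $0$.
So the $K_1^{\pm\perp}(z)$-eigenvalue is multiplied by the factors of the same boxes. It equals
\[
\Psi_{A_1}\Psi_{q_1A_0}\quad(n\geq3),\qquad \Psi_{A_1}\Psi_{q_1A_0}\Psi_{q_3A_0}\quad(n=2).
\]
Together with $A_1$, this function determines $A_0$, because $q_1/q_3$ is not a root of unity.
Since the function is multiplicative, $A_0$ is additive.

Thus $A_i=\{u_j\mid c_j=i\}$, and the module of Fact \ref{fact: Fock} is a subquotient of $\cF_\bu$
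for the action of the generators with $\perp$.
The decomposition of partitions into $n$-cores and $n$-quotients shows that both modules have the character
$\prod_j\mathrm{ch}\,L(\Lambda_{c_j})\cdot\prod_{k>0}(1-e^{-k\delta})^{-N}$.
Hence they are isomorphic. The basis is unique by irreducibility.
\end{proof}

\section{Construction of the primary field}\label{sec: exist}

From now on $\lambda$ refers to the parameters $\bu$ and $\mu$ to the parameters $\bv$.
We write operators $\cF_\bv\to\cF_\bu$ as matrices in the bases of Theorem \ref{thm: basis}.

\subsection{Nekrasov factors}

\begin{definition}\label{def: Nek}
With $W=\sum_ju_j$ and $W'=\sum_jv_j$, set
\begin{equation}
\sZ_{\lambda\mu}(\bu,\bv)=\br{\big(\kappa\,W^*V_\mu+V_\lambda^*W'-MV_\lambda^*V_\mu\big)^{[0]}},\qquad
B_{\lambda\mu}=\frac{\sZ_{\lambda\mu}(\bu,\bv)}{\sZ_{\lambda\lambda}(\bu,\bu)} .
\end{equation}
\end{definition}

The character in brackets is the $\ZZ_n$-invariant part of the usual bifundamental character.
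For $\bv=\bu$ and $\mu=\lambda$ it is the cotangent character at a fixed point of the cyclic quiver variety.
All $B_{\lambda\mu}$ are finite and non-zero for generic parameters.

Adding a box $s$ of color $i$ to $\lambda$ changes this character by $s^{-1}\sE_\mu^{[i]}$.
Adding a box $t$ of color $i$ to $\mu$ changes it by $\kappa t\,(\sE_\lambda^{[i]})^*$.
On the diagonal, adding $s$ to both arguments changes it by
$s^{-1}\sE^{[i]}_\lambda+\kappa s(\sE^{[i]}_\lambda)^*-1-\kappa$. Therefore
\begin{gather}
\frac{\sZ_{\lambda+s,\mu}}{\sZ_{\lambda\mu}}=Y_{i,\mu}(s),\qquad
\frac{\sZ_{\lambda,\mu+t}}{\sZ_{\lambda\mu}}=(-1)^{h_i(\lambda)}Y_{i,\lambda}(\kappa t),\label{eq: rec1}\\
\frac{\sZ_{\lambda+s,\lambda+s}(\bu,\bu)}{\sZ_{\lambda\lambda}(\bu,\bu)}
=(-1)^{h_i(\lambda)-1}\frac{e(\lambda+s,s)}{f(\lambda,s)} .\label{eq: rec2}
\end{gather}

Fix a color $i$. For $r\in\frac12\ZZ$, let $\mathsf e_r$ and $\mathsf f_r$ be the operators given by
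the formulas \eqref{eq: Fock} for $E_{i,-r}$ and $F_{i,-r}$ with the sign $\varepsilon$ omitted.
All the relations of the primary field will follow from the next lemma.

\begin{lemma}\label{lem: residue}
Let $\eta=h_i(\lambda)-h_i(\mu)$, and let $r\in\frac\eta2+\ZZ$ satisfy $0\leq r\leq|\eta|/2$. Then
\begin{align}
(\mathsf e_rB-\kappa^rB\,\mathsf e_r)_{\lambda\mu}
&=\delta_{r,\eta/2}\,(-1)^{h_i(\mu)}\frac{\chi_i(\lambda)}{\chi_i(\mu)}B_{\lambda\mu}
&&\text{if }\eta>0,\label{eq: res e}\\
(\mathsf f_rB-B\,\mathsf f_r)_{\lambda\mu}
&=\delta_{r,-\eta/2}\,(-1)^{h_i(\mu)}q^{-h_i(\lambda)}\frac{\chi_i(\mu)}{\chi_i(\lambda)}B_{\lambda\mu}
&&\text{if }\eta<0.\label{eq: res f}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $i$ and put $b=(-1)^{h(\lambda)}B_{\lambda\mu}$.
By \eqref{eq: rec1} and \eqref{eq: rec2},
\begin{align*}
(\mathsf e_rB)_{\lambda\mu}&=-b\sum_{s\in\Add(\lambda)}s^rf(\lambda,s)\,Y_\mu(s),&
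(B\,\mathsf e_r)_{\lambda\mu}&=b\sum_{t\in\Rem(\mu)}t^r\frac{e(\mu,t)}{Y_\lambda(\kappa t)},\\
(\mathsf f_rB)_{\lambda\mu}&=-b\sum_{s\in\Rem(\lambda)}s^r\frac{e(\lambda,s)}{Y_\mu(s)},&
(B\,\mathsf f_r)_{\lambda\mu}&=b\sum_{t\in\Add(\mu)}t^rf(\mu,t)\,Y_\lambda(\kappa t).
\end{align*}
The functions
\[
\phi(w)=w^r\,\frac{Y_\mu(w)}{Y_\lambda(w)},\qquad \tilde\phi(w)=w^r\,\frac{Y_\lambda(\kappa w)}{Y_\mu(w)}
\]
are rational in $w$.
The poles of $\phi$ in $\CC^\times$ are the points $s\in\Add(\lambda)$ and $\kappa t$ with $t\in\Rem(\mu)$.
Those of $\tilde\phi$ are the points $s\in\Rem(\lambda)$ and $t\in\Add(\mu)$.
The form $\br{s/w}^{-1}dw/w$ has residue $-1$ at $w=s$.
So the left hand side of \eqref{eq: res e} is $b$ times the sum of the residues of $\phi\,dw/w$ in $\CC^\times$,
that is, $b\,(\phi(\infty)-\phi(0))$.
In the same way the left hand side of \eqref{eq: res f} is $b\,(\tilde\phi(\infty)-\tilde\phi(0))$.
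The limits are read off from
\[
Y_\lambda(w)\sim\chi(\lambda)\,w^{-h(\lambda)/2}\quad(w\to0),\qquad
Y_\lambda(w)\sim(-1)^{h(\lambda)}\chi(\lambda)^{-1}w^{h(\lambda)/2}\quad(w\to\infty).
\]
The limits at $0$ vanish, and those at $\infty$ give the right hand sides.
\end{proof}

\subsection{Exchange relations}

Define $\cA_{\lambda\mu}=B_{\lambda\mu}$ if $\beta_\lambda=\beta_\mu$, and $\cA_{\lambda\mu}=0$ otherwise.
Let $\cA_m$ be the part of $\cA$ with $|\lambda|_0-|\mu|_0=m$.

\begin{proposition}\label{prop: relations}
\begin{enumerate}
\item[(i)] Each $\cA_m$ commutes with $\Uv$.
\item[(ii)] There is a constant $\gamma_0\neq0$, independent of $\bu$ and $\bv$, such that
\begin{equation}\label{eq: linear}
[E_{0,0},\cA_m]=\gamma\,[E_{0,1},\cA_{m+1}]_\kappa\neq0\qquad(m\in\ZZ),
\end{equation}
where $\gamma=\gamma_0\prod_j(v_j/u_j)^{1/2}$.
\item[(iii)] Each $\cA_m$ satisfies \eqref{eq: Serre} for $G=E_{0,0}$ and for $G=E_{0,1}$.
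\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove the identities for $\cA$ and then to separate degrees.

(i) Clearly $\cA$ commutes with $K_i^\perp$.
The entries of $[E^\perp_{i,0},\cA]$ vanish unless $\beta_\mu=\beta_\lambda+\alpha_i$.
In that case both terms carry the sign $\varepsilon(\alpha_i,\beta_\lambda)$,
and \eqref{eq: res e} with $\eta=2$, $r=0$ gives zero.
The same argument with \eqref{eq: res f} applies to $F^\perp_{i,0}$.
Now use Fact \ref{fact: Miki} (i).

(ii) For $1\leq k\leq n-1$ put $\theta_k=\alpha_1+\dots+\alpha_k$. Define matrices $D^{(0)}$ and $D^{(k)}$ by
\begin{align*}
D^{(0)}_{\lambda\mu}&=\varepsilon(\alpha_0,\beta_\lambda)\,(-1)^{h_0(\mu)}
\frac{\chi_0(\lambda)}{\chi_0(\mu)}\,B_{\lambda\mu}
&&\text{if }\beta_\lambda=\beta_\mu+\theta,\\
D^{(k)}_{\lambda\mu}&=\varepsilon(\theta_k,\beta_\mu)\,\Pi_k(\lambda,\mu)\,B_{\lambda\mu},\quad
\Pi_k(\lambda,\mu)=\prod_{j=1}^k(-1)^{h_j(\mu)}\frac{\chi_j(\mu)}{\chi_j(\lambda)}
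&&\text{if }\beta_\lambda=\beta_\mu+\theta_k,
\end{align*}
the other entries being zero. Lemma \ref{lem: residue} with $|\eta|=2$ and $r=1$ gives
\begin{equation}\label{eq: first}
[E^\perp_{0,-1},\cA]_\kappa=D^{(0)},\qquad [G_1,\cA]=q^2D^{(1)} .
\end{equation}

Let $2\leq k\leq n-1$ and $\beta_\lambda=\beta_\mu+\theta_k$. For boxes $s,t$ of color $k$ we have
\[
\Pi_{k-1}(\lambda-s,\mu)=(q_3s)^{1/2}\,\Pi_{k-1}(\lambda,\mu),\qquad
\Pi_{k-1}(\lambda,\mu+t)=-(q_3t)^{1/2}\,\Pi_{k-1}(\lambda,\mu).
\]
Moreover $\varepsilon(\theta_{k-1},\alpha_k)=-\varepsilon(\alpha_k,\theta_{k-1})$. Hence
\[
[F_{k,0},D^{(k-1)}]_{\lambda\mu}
=\varepsilon(\alpha_k,\theta_{k-1})\,\varepsilon(\theta_k,\beta_\mu)\,q_3^{1/2}\,\Pi_{k-1}(\lambda,\mu)\,
(\mathsf f_{1/2}B-B\,\mathsf f_{1/2})_{\lambda\mu},
\]
where $\mathsf f_{1/2}$ has color $k$. Here $\eta=-1$, so \eqref{eq: res f} yields
\[
[F_{k,0},D^{(k-1)}]\,K_k=\varepsilon(\alpha_k,\theta_{k-1})\,q\,q_3^{1/2}\,D^{(k)} .
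\]
Since $\cA$ commutes with $F_{k,0}$ and $K_k$, the recursion \eqref{eq: E00 rec} shows that
$[E_{0,0},\cA]$ is a non-zero multiple of $D^{(n-1)}$, with a coefficient independent of $\bu$ and $\bv$.

From \eqref{eq: chi}, $\sum_ih_i(\mu)=N$ and $\alpha_0=-\theta$ we get
\[
D^{(n-1)}=(-1)^N\varepsilon(\theta,\theta)\prod_j(v_j/u_j)^{1/2}\cdot D^{(0)} .
\]
Together with \eqref{eq: first} and $E_{0,1}\doteq E^\perp_{0,-1}$, this proves the equality in \eqref{eq: linear}.
Every element of $Q$ occurs as $\beta_\lambda$ with any sufficiently large value of $|\lambda|_0$.
So $D^{(0)}$ has a non-zero entry in every degree.

(iii) Let $\beta_\mu=\beta_\lambda+2\alpha_0$. By \eqref{eq: chi}, the $(\lambda,\mu)$ entries of
$E^\perp_{0,-1}D^{(0)}$ and $D^{(0)}E^\perp_{0,-1}$ are obtained from those of
$\mathsf e_0B$ and $B\,\mathsf e_0$ by multiplying by the same factor
\[
\varepsilon(\alpha_0,\alpha_0)\,q\,(-1)^{h_0(\mu)}\chi_0(\lambda)/\chi_0(\mu).
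\]
By \eqref{eq: res e} with $\eta=4$ and $r=0$, they are equal.
Thus $[E_{0,1},[E_{0,1},\cA]_\kappa]=0$, which is \eqref{eq: Serre} for $G=E_{0,1}$.

Similarly, let $\beta_\lambda=\beta_\mu+2\alpha_1$ and put $p=\varepsilon(\alpha_1,\alpha_1)\,\Pi_1(\lambda,\mu)$. Then
\[
(G_1D^{(1)})_{\lambda\mu}=p\,q^{h_1(\lambda)+3}(\mathsf f_0B)_{\lambda\mu},\qquad
(D^{(1)}G_1)_{\lambda\mu}=p\,q^{h_1(\lambda)+5}(B\,\mathsf f_0)_{\lambda\mu}.
\]
By \eqref{eq: res f} with $\eta=-4$ and $r=0$, we obtain $[G_1,[G_1,\cA]]_\kappa=0$.
This is \eqref{eq: Serre} for $G=G_1$, and Lemma \ref{lem: braid} gives the case $G=E_{0,0}$.
\end{proof}

\begin{theorem}\label{thm: exist}
The series $\cV(x)=\sum_m(\gamma x)^m\cA_m$ is a primary field.
\end{theorem}

\begin{proof}
The normalization holds because $\ket0$ is the only vector of its weight and $B_{\emptyset\emptyset}=1$.
The relations \eqref{V1} and \eqref{V3} are parts (i) and (iii) of Proposition \ref{prop: relations}.
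In modes, \eqref{V2} reads
\begin{equation}\label{eq: modes}
[E_{0,k},\cV_m]=[E_{0,k+1},\cV_{m+1}]_\kappa\qquad(k,m\in\ZZ).
\end{equation}
The case $k=0$ is \eqref{eq: linear}.
The elements $H_{1,\pm1}\in\Uv$ commute with $\cV_m$,
and $[H_{1,\pm1},E_{0,k}]$ is a non-zero multiple of $E_{0,k\pm1}$ with a coefficient independent of $k$.
Taking commutators with them, we obtain \eqref{eq: modes} for all $k$.
\end{proof}

\section{Uniqueness of the primary field}\label{sec: unique}

An \emph{$i$-block} is the set of all tuples obtained from a given tuple $\lambda$
by adding and removing boxes of color $i$.
As $n\geq2$, the set $\Add_i(\lambda)\sqcup\Rem_i(\lambda)$ is constant on an $i$-block.
We call it the \emph{active set}.
The members of the block correspond to the subsets $\Rem_i(\lambda)$ of the active set.
The currents of color $i$ in \eqref{eq: Fock} preserve the span of each $i$-block.

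We use the following form of the level one fusion rules of $\widehat{\fsl}_2$.

\begin{fact}[see \cite{Beauville}]\label{fact: fusion}
Let $s_1,\dots,s_l$ be distinct complex numbers, and let $e^{(a)}$ be the raising operator of $\fsl_2$
acting on the $a$-th factor of $(\CC^2)^{\otimes l}$.
The space of $\fsl_2$-invariant vectors killed by $(\sum_as_ae^{(a)})^2$
is the space of level one conformal blocks on the sphere. Its dimension is at most one.
\end{fact}

\begin{lemma}\label{lem: block}
Suppose that $\cV:\cF_\bv\to\cF_\bu$ commutes with $\Uv$ and satisfies \eqref{eq: Serre}
for $G=E_{0,0}$ and $G=E_{0,1}$.
Then, on the product of any two $i$-blocks, the matrix $\cV_{\lambda\mu}$ is a scalar multiple of $\cA_{\lambda\mu}$.
\end{lemma}

\begin{proof}
Put $G=G_i$ if $i\neq0$, and $G=E^\perp_{0,-1}$ if $i=0$.
By Lemma \ref{lem: braid} and Fact \ref{fact: Miki} (iv), $\cV$ satisfies \eqref{eq: Serre} for this $G$.
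It also commutes with $E^\perp_{i,0}$ and $F^\perp_{i,0}$.
These three conditions restrict to a finite linear system on the product of the two blocks.
The matrix $\cA$ solves the same system.
If the product contains no balanced pair, both $\cV$ and $\cA$ vanish on it.
Otherwise $\cA$ is a non-zero solution, and it suffices to show that the solution space has dimension at most one.

The coefficients of the system are rational functions of the square roots of the parameters.
We specialize $q^{1/2}$ to $1$, which can only increase the dimension of the solution space.
The box $u_jq_1^aq_3^b$ becomes $u_jd^{a-b}$.
Each diagonal of a partition contains at most one addable or removable box.
So the elements of the two active sets remain pairwise distinct,
and all $e(\lambda,s)$ and $f(\lambda,s)$ remain finite and non-zero.

At $\kappa=1$ we have
\[
e(\lambda+s,s)f(\lambda,s)=1,\qquad f(\lambda,s)f(\lambda+s,t)=f(\lambda,t)f(\lambda+t,s)
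\]
for distinct addable boxes $s,t$ of color $i$.
The signs $\varepsilon$ in \eqref{eq: Fock} obey the same two identities.
We may therefore rescale the basis of a block so that all these coefficients become $1$.
The block is then a tensor product of copies of $\CC^2$ indexed by its active set, with
\[
E^\perp_{i,-r}=\sum_ss^re^{(s)},\qquad F^\perp_{i,-r}=\sum_ss^rf^{(s)},\qquad K_i=1 .
\]
A linear map between the two blocks is a vector in the tensor product over both active sets.
The system says that this vector is $\fsl_2$-invariant and is killed by
$(\sum_ss\,e^{(s)})^2$ or by $(\sum_ss\,f^{(s)})^2$.
On invariant vectors the Weyl group element exchanges these two conditions,
so Fact \ref{fact: fusion} applies.
\end{proof}

The next lemma is proved in Appendix \ref{sec: connect}.

\begin{lemma}\label{lem: connect}
Let $R$ be a function on balanced pairs.
Suppose that, for every $i$, it is constant on the balanced pairs in each product of two $i$-blocks.
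Then $R(\lambda,\mu)$ depends only on $|\lambda|_0-|\mu|_0$.
\end{lemma}

\begin{theorem}\label{thm: unique}
If $\cV(x)$ satisfies \eqref{V1} and \eqref{V3}, then each $\cV_m$ is a scalar multiple of $\cA_m$.
In particular, the primary field is unique.
\end{theorem}

\begin{proof}
By \eqref{V1}, the entries of $\cV_m$ vanish outside the balanced pairs.
Lemmas \ref{lem: block} and \ref{lem: connect}, applied to the ratio $(\cV_m)_{\lambda\mu}/\cA_{\lambda\mu}$,
give $\cV_m=t_m\cA_m$ with scalars $t_m$.
If \eqref{V2} holds as well, then \eqref{eq: modes} with $k=0$ and \eqref{eq: linear} imply $t_{m+1}=\gamma t_m$.
The normalization gives $t_0=1$.
\end{proof}

Theorems \ref{thm: basis}, \ref{thm: exist} and \ref{thm: unique} together prove the theorem of the Introduction.

\section{Conformal blocks and instanton partition functions}\label{sec: block}

Take parameters $\bu^{0},\dots,\bu^{L}$, and let
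$\cV^{a}(x_a):\cF_{\bu^{a}}\to\cF_{\bu^{a-1}}$ $(1\leq a\leq L)$ be the primary fields.
Put $\gamma_a=\gamma_0\prod_j(u^{a}_j/u^{a-1}_j)^{1/2}$ and
\begin{equation}
z_a=\frac{\gamma_{a+1}x_{a+1}}{\gamma_ax_a}
=\frac{x_{a+1}}{x_a}\prod_{j=1}^N\frac{(u_j^{a-1}u_j^{a+1})^{1/2}}{u_j^{a}}\qquad(1\leq a\leq L-1).
\end{equation}

\begin{corollary}\label{cor: linear}
As formal power series in $z_1,\dots,z_{L-1}$,
\begin{equation}\label{eq: AGT}
\bra0\cV^{1}(x_1)\cdots\cV^{L}(x_L)\ket0
=\sum_{\lambda^1,\dots,\lambda^{L-1}}\ \prod_{a=1}^{L-1}
\frac{z_a^{|\lambda^a|_0}}{\sZ_{\lambda^a\lambda^a}(\bu^a,\bu^a)}\
\prod_{a=1}^{L}\sZ_{\lambda^{a-1}\lambda^{a}}(\bu^{a-1},\bu^{a}).
\end{equation}
Here $\lambda^0=\lambda^L=\emptyset$, and each $\lambda^a$ has the same number of boxes of every color.
\end{corollary}

\begin{proof}
Insert $\sum_\lambda\ket{P_\lambda}\bra{P_\lambda}$ between consecutive fields and use \eqref{eq: main}.
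\end{proof}

The right hand side of \eqref{eq: AGT} is the K-theoretic instanton partition function of the
$U(N)^{L-1}$ linear quiver theory on $\CC^2/\ZZ_n$ with $N$ fundamental hypermultiplets at each end,
in the sector without fractional instantons.

The sectors with fractional instantons appear on the torus.
Let $\bu^L=\mathsf m\,\bu^0$ for a mass parameter $\mathsf m$.
The spaces $\cF_{\mathsf m\bu}$ and $\cF_\bu$ coincide as $\Uv$-modules and have the same basis $\ket{P_\lambda}$.
For $L=1$ we define the field by specializing \eqref{eq: main}, which is regular in $\bv$.
Let $p^{\deg}y^\beta$ act on $\ket{P_\lambda}$ by $p^{|\lambda|_0}y^{\beta_\lambda}$,
where $y$ is a character of $Q$, and put $z_0=p\,\gamma_1x_1/(\gamma_Lx_L)$.

\begin{corollary}\label{cor: circular}
We have
\begin{equation}\label{eq: torus}
\mathrm{Tr}_{\cF_{\bu^0}}\big(p^{\deg}y^{\beta}\,\cV^{1}(x_1)\cdots\cV^{L}(x_L)\big)
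=\sum_{\lambda^0,\dots,\lambda^{L-1}}y^{\beta_{\lambda^0}}\prod_{a=0}^{L-1}z_a^{|\lambda^a|_0}\,
\frac{\sZ_{\lambda^{a}\lambda^{a+1}}(\bu^{a},\bu^{a+1})}{\sZ_{\lambda^a\lambda^a}(\bu^a,\bu^a)},
\end{equation}
where $\lambda^L=\lambda^0$ and all $\beta_{\lambda^a}$ are equal.
As a function of $y$, this series is a finite linear combination of characters of integrable
level $N$ representations of $\widehat{\fsl}_n$.
\end{corollary}

\begin{proof}
The equality follows from \eqref{eq: main} as before.
The $\Uv$-module $\cF_{\bu^0}$ is a direct sum of integrable highest weight modules of level $N$,
and only finitely many highest weights occur modulo $\delta$.
Every product $\cV^1_{m_1}\cdots\cV^L_{m_L}$ commutes with $\Uv$, so it acts only on the multiplicity spaces.
Taking the trace gives the second statement.
\end{proof}

The right hand side of \eqref{eq: torus} is the partition function of the circular quiver theory.
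For $L=1$ it is that of the $U(N)$ theory with an adjoint hypermultiplet,
summed over all first Chern classes.

\begin{remark}
For $n=N=2$, the currents $E_i(z)$ on $\cF_\bu$ are, up to normalization, the currents $X_i(z)$ of \cite{Ohkubo}.
Removing their Cartan part gives the generators $W_i(z)$ of the deformed super Virasoro algebra with a fermion.
The Neveu--Schwarz sector corresponds to $c_1=c_2$ and the Ramond sector to $c_1\neq c_2$.
In both sectors, \eqref{eq: main} gives a basis with completely factorized matrix elements.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem: connect}}\label{sec: connect}

We encode a partition $\nu$ of color $c$ by the set of beads
$\mathsf M(\nu)=\{c+\nu_k-k\mid k\geq1\}\subset\ZZ$.
Adding a box of color $i$ moves a bead from $p-1$ to $p$, where $p\equiv i \pmod n$.
To a pair $(\lambda,\mu)$ we attach the \emph{configuration} formed by the $2N$ sets
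\[
\mathsf M(\lambda^{(j)}),\qquad \ZZ\setminus\mathsf M(\mu^{(j)})\qquad(1\leq j\leq N).
\]
A \emph{hop} $p\to p'$ moves a bead of one set to an empty site of the same set, with $p\not\equiv p'\pmod n$.
A pair is balanced exactly when, compared with $(\emptyset,\emptyset)$,
the total number of beads in each residue class is unchanged.
The total displacement of the beads is $|\lambda|-|\mu|$.
For a balanced pair this equals $n(|\lambda|_0-|\mu|_0)$.
A \emph{double hop} is a hop $p\to p'$ followed by a hop $p'+kn\to p+kn$ for some $k\in\ZZ$,
in the same set or in another one. It preserves balancedness.

\medskip\noindent
\emph{Step 1: $R$ is invariant under double hops.}
If $|p-p'|=1$, a double hop stays within a product of two $i$-blocks, and the claim holds by assumption.
Let $s_i$ be the permutation of $\ZZ$ which exchanges $p-1$ and $p$ for all $p\equiv i$.
Applied to a configuration, it adds all addable and removes all removable boxes of color $i$.
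This changes $|\lambda|_i$ by $h_i(\lambda)$ and $|\mu|_i$ by $h_i(\mu)$,
and these numbers are equal for a balanced pair.
So $s_i$ preserves balancedness and the $i$-blocks, and hence preserves $R$.

The permutations $s_i$ commute with translation by $n$ and generate the affine Weyl group.
Every real root is conjugate to a simple root.
Thus some element of this group takes two given incongruent integers $p,p'$ to adjacent integers.
This reduces a general double hop to the case $|p-p'|=1$.

\medskip\noindent
\emph{Step 2: two balanced configurations $X,X'$ with the same value of $|\lambda|_0-|\mu|_0$
are connected by double hops.}
We can pass from $X$ to $X'$ by a finite sequence of single hops, say $\ell$ of them,
since a move within a residue class can be made in two hops.
Their total displacement is zero.
Choose an interval $I$ containing all these hops and large enough that, outside $I$,
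the set $\mathsf M(\lambda^{(1)})$ is full on the left and empty on the right,
while $\ZZ\setminus\mathsf M(\mu^{(1)})$ is empty on the left and full on the right.

For incongruent $p$ far to the left and $p'$ far to the right,
we can make the hop $p\to p'$ in the first of these sets and the hop $p'\to p$ in the second.
This double hop creates an isolated bead at $p'$.
In this way we create $\ell$ isolated beads in each residue class,
at the same positions in $X$ and in $X'$ and very far from one another.
It suffices to connect the two modified configurations.

Now perform the $\ell$ hops inside $I$, and complete each of them to a double hop
by moving an isolated bead which has not yet been used.
We arrive at the modified $X'$, except that the isolated beads are displaced.
The sum of their displacements is zero.
Since $X$ and $X'$ are both balanced, the number of isolated beads in each residue class is unchanged.

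Two isolated beads at incongruent positions $p,p'$ can be displaced by $(D,-D)$ in a double hop,
for any $D\equiv p'-p\pmod n$ which is small compared with the spacing.
This exchanges their residue classes.
By such exchanges we first return every bead to its original class.
Two successive exchanges of the same beads give a displacement $(kn,-kn)$ with $k$ of our choice.
As at least two classes are present, these displacements generate all vectors with entries in $n\ZZ$ and sum zero.
So we can return every bead to its original position.
The number and the lengths of these moves are bounded in terms of $n$, $\ell$ and $I$.
Hence no collision occurs if the spacing was chosen large enough. \qed

\end{document}
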